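# A short proof of the Erdős–Hajnal property for the E-graph and the Bird

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ju and Zhou proved that the E-graph and the Bird have the Erdős–Hajnal property. We give a short, self-contained proof with the explicit exponent $1/1800$. It uses a minimal counterexample, modules and one double count. The same argument gives the exponent $1/60$ for the five-vertex path.

## 1. Introduction

Graphs are finite and simple. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We say $H$ has the *Erdős–Hajnal property* if, for some $\varepsilon>0$, every $n$-vertex $H$-free graph has a clique or stable set of size at least $n^\varepsilon$. Erdős and Hajnal [6] conjectured that every graph has this property. It was proved for the bull by Chudnovsky and Safra [4], for $C_5$ by Chudnovsky, Scott, Seymour and Spirkl [5], and for $P_5$ by Nguyen, Scott and Seymour [11].

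The graph $E$ has vertices $x,y,u,p,q,w$ and edges
$$xy,\quad yu,\quad up,\quad uq,\quad pw.$$
The *Bird* is obtained by adding the edge $pq$. Both graphs contain an induced $P_5$, and the Bird contains an induced bull.

Huang, Ju and Zhou [7] proved that $E$ and the Bird have the Erdős–Hajnal property. Their proof runs two rounds of iterative sparsification. It relies on Rödl's theorem [12], the substitution theorem [1], the Bucić–Fox–Pham theorem [2], the comb lemma and the $C_5$ theorem [5], and results from [10, 11].

More recently, Nguyen [9] and, independently, Huang, Zhou and Zhou [8] proved the conjecture for all paths. Nguyen also extended his argument to $E$ and the Bird with the leg $u\text{-}y\text{-}x$ lengthened arbitrarily. This gives a second proof of the theorem of [7]. It too uses iterative sparsification, combs and the theorems of [1, 2, 12].

We prove the theorem of [7] without any of these tools, in the following explicit form.

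**Theorem 1.** *Every $n$-vertex graph that is $E$-free or Bird-free has an induced cograph with at least $n^{1/900}$ vertices, and hence a clique or stable set of size at least $n^{1/1800}$. For $P_5$-free graphs the two exponents can be replaced by $1/30$ and $1/60$.*

What is new is the proof and, to our knowledge, the explicit exponents, which we have not optimised. We assume only elementary facts about cographs. We do not treat the longer paths and legs of [8, 9].

**The idea.** Let $B$ be the neighbourhood of a vertex in the complement of a minimal counterexample, and partition $B$ into small modules. The forbidden subgraph forces most outside vertices to see few of these modules. By double counting, most of $B$ lies in modules with few outside neighbours. A largest cograph in their union contains a largest cograph of every module it meets, so its number of outside neighbours can be compared with its size *without loss*. This gives a large cograph with a small neighbourhood (Lemma 4), which contradicts minimality. That one lemma replaces the combs and both rounds of sparsification.

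**Credit.** Working with cographs goes back to [6]. From [5] we take the use of critical graphs, and the plan of repeatedly removing a poorly expanding set found in the neighbourhood of a vertex of maximum degree. The modules in that neighbourhood appear for $P_5$ in [11]. The configuration in Lemma 8, and the idea of reducing to a quotient in a simpler class, come from [7]. Lemma 3 is in the spirit of the narrowness arguments in [3, 4].

## 2. Knots, cells and tame vertices

We identify vertex sets with the subgraphs they induce. We write $N(v)$ for the neighbourhood of $v$, and $N[X]$ for $X$ together with all its neighbours. Two disjoint sets form a *pure pair* if they are complete or anticomplete to each other. A vertex outside $X$ is *mixed* on $X$ if it has both a neighbour and a non-neighbour in $X$. *Anticonnected* and *anticomponent* mean connected and component in the complement.

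A *knot* is a set of at least two vertices that is both connected and anticonnected. A *cograph* is a set, possibly empty, that contains no knot. Equivalently, it is built from single vertices by disjoint unions and joins. Two standard facts follow by induction on this construction:

- a cograph with $m$ vertices satisfies $\alpha\omega\ge m$, so it has a clique or stable set of size at least $\sqrt m$;
- substituting a cograph for a vertex of a cograph gives a cograph.

Let $f(X)$ be the largest size of a cograph in $X$. For a pure pair $X,Y$ we have $f(X\cup Y)=f(X)+f(Y)$.

A *module of $B$* is a nonempty set $M\subseteq B$ on which no vertex of $B\setminus M$ is mixed. Two disjoint modules of $B$ form a pure pair. A *cell of $B$* is a module of $B$ that is a knot or a single vertex.

**Lemma 2.** *Any two cells of $B$ are nested or disjoint.*

*Proof.* Suppose that cells $M,M'$ are neither, and take $z\in M'\setminus M$. Passing to the complement if necessary, assume that $z$ is complete to $M$. Every vertex of $M\setminus M'$ is adjacent to $z$, and so is complete to $M'$. Thus the nonempty sets $M\setminus M'$ and $M\cap M'$ are complete to each other, and $M$ is not a cell. ∎

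Given a knot $X\subseteq B$, repeatedly add a vertex of $B$ that is mixed on the current set, until none remains. Every set in this process is a knot, and lies in every module of $B$ containing $X$. So the final set is the smallest module of $B$ containing $X$, and it is a cell. We denote it by $\operatorname{cl}_B(X)$. If $X\subseteq B'\subseteq B$, then $\operatorname{cl}_{B'}(X)\subseteq\operatorname{cl}_B(X)$.

**Definition.** Let $a\notin B$ and $0<c\le1$.

- The vertex $a$ *respects* $B$ if no vertex of $B\setminus N(a)$ is mixed on a knot contained in $B\cap N(a)$.
- The vertex $a$ is *$c$-tame on $B$* if every $Y\subseteq B\cap N(a)$ with $f(Y)<|Y|^c$ contains a knot $X$ with $\operatorname{cl}_B(X)\subseteq N(a)$.

Both properties depend only on the subgraph induced on $B\cup\{a\}$, and both pass from $B$ to its subsets. A vertex that is complete or anticomplete to $B$ respects $B$. A vertex $a$ that respects $B$ is $c$-tame on $B$ for every $c$: a set $Y$ as above is not a cograph, so it contains a knot, and the closure process for that knot never leaves $N(a)$.

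## 3. Critical graphs

A graph with vertex set $V$ and $n$ vertices is *$\tau$-critical* if $f(V)<n^\tau$, but $f(X)\ge|X|^\tau$ for every $X\subsetneq V$.

Throughout this section, $0<c\le1$, $\tau=c/30$, and the graph is $\tau$-critical. Then $n^\tau>f(V)\ge2$, so $n>2^{30}$. Put
$$\mu(X)=|X|/n,\qquad \varphi(X)=f(X)/n^\tau .$$
We call $\mu(X)$ the *measure* of $X$. By criticality,
$$\varphi(X)<1\ \text{ for all }X,\qquad \varphi(X)\ge\mu(X)^\tau\ge\mu(X)^{1/30}\ \text{ for }X\ne V. \tag{1}$$
Since $\varphi$ is additive on pure pairs, it follows that
$$\text{no pure pair has both sides of measure at least }2^{-30}. \tag{2}$$

**Lemma 3.** *Let $a$ be $c$-tame on $B$. Let $M_1,\dots,M_k$ be disjoint modules of $B$, each containing a neighbour of $a$. Suppose that every cell of $B$ contained in $N(a)$ meets at most one of them. Then*
$$\sum_{i=1}^k\mu(M_i)^{1/15}<\frac53 .$$

*Proof.* Assume $|M_1|\ge\dots\ge|M_k|$, and choose $b_i\in M_i\cap N(a)$. Fix $j$, and let $Y=\{b_1,\dots,b_j\}$. The closure in $B$ of a knot in $Y$ is a cell meeting at least two of the modules, so it is not contained in $N(a)$. By tameness, $Y$ contains a cograph with at least $j^c$ vertices.

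Substitute a largest cograph of $M_i$ for each vertex $b_i$ of this cograph. By (1), we get $j^c\mu(M_j)^{c/30}<1$, that is, $\mu(M_j)^{1/15}<j^{-2}$. Finally, $\sum_{j\ge1} j^{-2}=\pi^2/6<5/3$. ∎

The next lemma is the main step.

**Lemma 4.** *Let $A,B$ be disjoint sets, and suppose that $\beta=\mu(B)$ satisfies $n^{-2/3}\le\beta\le2^{-19}$. Suppose also that*

- *every vertex of $A$ is $c$-tame on $B$, and*
- *every subset of $B$ of measure more than $\beta^{3/2}$ is complete to at most $|B|$ vertices of $A$.*

*Then there is a cograph $T\subseteq B$ with*
$$\varphi(T)\ge(\beta/2)^{1/30}\qquad\text{and}\qquad \mu\big(N[T]\cap(A\cup B)\big)\le\varphi(T)/10 .$$

*Proof.* Call a cell of $B$ *small* if its measure is at most $\beta^{3/2}$, and *large* otherwise. Single vertices are small, so by Lemma 2 the maximal small cells partition $B$. Call them *blocks*.

Let $A_0$ be the set of vertices of $A$ that are complete to some large cell. By Lemma 2, the minimal large cells are disjoint, so there are at most $\beta^{-1/2}$ of them. Each is complete to at most $\beta n$ vertices of $A$. Hence $\mu(A_0)\le\beta^{1/2}$.

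For a block $M$, let $\nu(M)$ be the measure of the set of vertices in $A\setminus A_0$ with a neighbour in $M$. If $a\in A\setminus A_0$, then every cell contained in $N(a)$ is small, and so lies in one block. Thus Lemma 3 applies to the blocks in which $a$ has a neighbour. Summing over $a\in A\setminus A_0$ and dividing by $n$ gives
$$\sum_M\nu(M)\,\mu(M)^{1/15}<2 .$$

Call a block $M$ *popular* if $\nu(M)>\varphi(M)/20$. By (1), a popular block has $\nu(M)>\mu(M)^{1/30}/20$. So the sum of $\mu(M)^{1/10}$ over the popular blocks is less than $40$. Since blocks are small,
$$\sum_{M\text{ popular}}\mu(M)\le40\,(\beta^{3/2})^{9/10}=40\,\beta^{7/20}\cdot\beta\le\beta/2 .$$

Let $U$ be the union of the unpopular blocks, and let $T$ be a largest cograph in $U$. By (1),
$$\varphi(T)=\varphi(U)\ge(\beta/2)^{1/30}\ge\beta^{1/10}.$$
If $T$ meets a block $M$, then $|T\cap M|=f(M)$. Indeed, $M$ is a module of $B$, so replacing $T\cap M$ by a largest cograph of $M$ again gives a cograph in $U$. Therefore
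$$\sum_{M\cap T\ne\emptyset}\nu(M)\le\frac1{20}\sum_{M\cap T\neq\emptyset}\varphi(M)=\frac{\varphi(T)}{20}.$$
This bounds the measure of $N[T]\cap(A\setminus A_0)$. The rest of $N[T]\cap(A\cup B)$ lies in $A_0\cup B$, and
$$\mu(A_0\cup B)\le2\beta^{1/2}\le2\beta^{2/5}\varphi(T)\le\varphi(T)/20 .$$
Adding the two bounds proves the lemma. ∎

**Corollary 5.** *Let $A,B$ be disjoint, with every vertex of $A$ $c$-tame on $B$. If $\mu(B)\ge2^{-20}$, then $\mu(A)<1/5$.*

*Proof.* Shrink $B$ so that $2^{-20}\le\beta=\mu(B)\le2^{-19}$. Then $\beta^{3/2}\ge2^{-30}>1/n$, and by (2) the hypotheses of Lemma 4 hold. The resulting cograph $T$ has $\varphi(T)\ge2^{-21/30}>1/2$.

The set $A\setminus N[T]$ is anticomplete to $T$, so $\varphi(A\setminus N[T])<1/2$. By (1), its measure is less than $2^{-30}$. Hence $\mu(A)<1/10+2^{-30}<1/5$. ∎

## 4. Two criteria for a large cograph

A *split* of a set is a partition into two nonempty parts such that every vertex of each part respects the other part.

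**Proposition 6.** *If every set of at least two vertices of $G$ has a split, then $f(G)\ge|G|^{1/30}$.*

*Proof.* The hypothesis passes to induced subgraphs, so a minimal counterexample is $(1/30)$-critical. We use Section 3 with $c=1$.

Choose a minimal set $B$ such that $\mu(B)\ge1/3$ and every vertex outside $B$ respects $B$. Such a set exists, because $V$ qualifies. By Corollary 5, $\mu(B)>4/5$. The larger part of a split of $B$ has measure more than $2/5$, and every vertex outside that part respects it. This contradicts the minimality of $B$. ∎

**Proposition 7.** *Let $0<c\le1$. Suppose that $a$ is $c$-tame on $N(v)$ whenever $v,a$ are distinct nonadjacent vertices of $G$. Then $f(G)\ge|G|^{c/30}$.*

*Proof.* The hypothesis passes to induced subgraphs, so suppose for a contradiction that $G$ is $\tau$-critical, where $\tau=c/30$. Since $v$ is complete to $N(v)$, every vertex outside $N(v)$, including $v$, is $c$-tame on $N(v)$. Let $L$ be the set of vertices of degree less than $2^{-20}n$.

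**Step 1: $\mu(L)<1/10$.** Choose a maximal cograph $T_0\subseteq L$, possibly empty, subject to
$$\mu(N[T_0]\cap L)\le\varphi(T_0)/10 .$$
As $\varphi(T_0)<1$, it suffices to show that $F=L\setminus N[T_0]$ is empty. For every nonempty cograph $T\subseteq F$, the set $T_0\cup T$ is a cograph. So the maximality of $T_0$ gives
$$\mu(N[T]\cap F)>\varphi(T)/10 . \tag{3}$$

Suppose that $F\neq\emptyset$. Let $v$ have maximum degree in $G[F]$, and put $B=N(v)\cap F$ and $A=F\setminus B$. Applying (3) to $T=\{v\}$ gives $|B|+1>n^{29/30}/10$, so $|B|\ge n^{1/3}$. Also $\mu(B)<2^{-20}$, because $v\in L$. Every vertex of $A$ is $c$-tame on $B$, and every vertex of $B$ has at most $|B|$ neighbours in $A$. So Lemma 4 gives a nonempty cograph that violates (3). This proves Step 1.

**Step 2: the remaining vertices.** Let $W=V\setminus L$, so that $\mu(W)>9/10$. Corollary 5, applied with $B=N(w)$, gives
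$$\mu(V\setminus N(w))<1/5\qquad\text{for every }w\in W. \tag{4}$$

Put $\delta=2^{-30}$. Every set $X$ with $\mu(X)\ge1/2$ has an anticomponent of measure at least $\delta$. Otherwise some union of its anticomponents would have measure in $[\delta,2\delta)$, and this union and the rest of $X$ would violate (2). By (2) again, that anticomponent has measure more than $\mu(X)-\delta$.

Let $C$ be such an anticomponent of $W$, and take $v\in C$. Let $B$ be such an anticomponent of $C\cap N(v)$. By (4), $\mu(B)>7/10-2\delta$.

Since $C$ is anticonnected and $B\ne C$, some $a\in C\setminus B$ has a non-neighbour in $B$. As $B$ is an anticomponent of $C\cap N(v)$, we have $a\notin N(v)$. So $a$ is $c$-tame on $B$. The set $S=B\cap N(a)$ is a proper subset of $B$, and by (4),
$$\mu(S)>1/2-2\delta>5/12 .$$

Let $M_1,\dots,M_k$ be maximal among the cells of $B$ contained in $S$. By Lemma 2 they partition $S$, and Lemma 3 applies to them. Each $M_i$ is a proper module of the anticonnected set $B$, so it is anticomplete to some vertex of $B\setminus M_i$. By (4), $\mu(M_i)<1/5$. Hence
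$$\sum_i\mu(M_i)^{1/15}\ge5^{14/15}\mu(S)>4\cdot\frac5{12}=\frac53,$$
contrary to Lemma 3. ∎

## 5. Excluding $E$ or the Bird

In this section $G$ is $E$-free or Bird-free. This assumption is used only through the next lemma.

**Lemma 8.** *Let $x\text{-}y\text{-}u$ be an induced path disjoint from a set $B$, with $\{x,y\}$ anticomplete to $B$. Then $u$ respects $B$.*

*Proof.* Suppose that $w\in B\setminus N(u)$ is mixed on a knot $Z\subseteq B\cap N(u)$. Choose $p\in Z\cap N(w)$ and $q\in Z\setminus N(w)$. Since $Z$ is anticonnected, we can choose them nonadjacent, and then $\{x,y,u,p,q,w\}$ induces $E$. Since $Z$ is connected, we can also choose them adjacent, and then this set induces the Bird. So $G$ contains both graphs, a contradiction. ∎

A *handle* for a set $X$ is an induced path $x\text{-}y\text{-}u$, disjoint from $X$, such that $\{x,y\}$ is anticomplete to $X$ and $u$ is mixed on $X$.

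**Lemma 9.**

(a) *A set with a handle has a split.*

(b) *Let $w$ be mixed on a knot $X$. If $X\cup\{w\}$ has a handle, then so does $X$.*

*Proof.* (a) Let $x\text{-}y\text{-}u$ be a handle for $X$. Put $Q=X\cap N(u)$ and $R=X\setminus Q$. Both are nonempty. Every $q\in Q$ respects $R$, by Lemma 8 applied to the path $y\text{-}u\text{-}q$.

Suppose that some $r\in R$ does not respect $Q$. Then some $w\in Q\setminus N(r)$ is mixed on a knot $Z\subseteq Q\cap N(r)$. So $r$ is mixed on the knot $Z\cup\{w\}\subseteq Q$. This is impossible, since $u$ respects $X$ by Lemma 8. Thus $(Q,R)$ is a split.

(b) Let $x\text{-}y\text{-}u$ be a handle for $X\cup\{w\}$. There are three cases.

- If $u$ is mixed on $X$, the same path is a handle for $X$.
- If $u$ is anticomplete to $X$, then $u$ is adjacent to $w$, and $y\text{-}u\text{-}w$ is a handle for $X$.
- If $u$ is complete to $X$, then $u$ is nonadjacent to $w$. So $u$ does not respect $X\cup\{w\}$, contrary to Lemma 8. ∎

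**Proof of Theorem 1.** We show that the complement $\overline G$ satisfies the hypothesis of Proposition 7 with $c=1/30$. Knots, closures and $f$ are unchanged by complementation. So, in terms of $G$, we must prove the following.

> Let $va$ be an edge, and let $B$ be the set of vertices other than $v$ that are nonadjacent to $v$. Then every $Y\subseteq B\setminus N(a)$ with $f(Y)<|Y|^{1/30}$ contains a knot $X$ such that $\operatorname{cl}_B(X)$ is disjoint from $N(a)$.

By Proposition 6 applied to $G[Y]$, some $X\subseteq Y$ with $|X|\ge2$ has no split. A partition into two nonempty sets that form a pure pair is a split, so $X$ is a knot. By Lemma 9(a), $X$ has no handle.

Build $\operatorname{cl}_B(X)$ from $X$ one vertex at a time. We claim that every knot $Z$ in this process is disjoint from $N(a)$ and has no handle. This holds for $X$. Suppose that it holds for $Z$, and let $u\in B$ be mixed on $Z$. Then $u\notin N(a)$, since otherwise $v\text{-}a\text{-}u$ would be a handle for $Z$. Also $Z\cup\{u\}$ has no handle, by Lemma 9(b). This proves the claim, so $\operatorname{cl}_B(X)$ is disjoint from $N(a)$.

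Proposition 7 now gives $f(G)=f(\overline G)\ge n^{1/900}$. Hence $G$ has a clique or stable set of size at least $n^{1/1800}$.

Finally, let $G$ be $P_5$-free, with $v,a,B$ as above. Suppose that $u\in B\cap N(a)$ is mixed on a knot in $B\setminus N(a)$. The knot is connected, so it has an edge $pq$ with $u$ adjacent to $p$ and not to $q$. Then $v\text{-}a\text{-}u\text{-}p\text{-}q$ is an induced $P_5$, a contradiction. So $a$ respects $B$ in $\overline G$, and Proposition 7 applies to $\overline G$ with $c=1$. This gives $f(G)\ge n^{1/30}$, and a clique or stable set of size at least $n^{1/60}$. ∎

## References

1. N. Alon, J. Pach and J. Solymosi, Ramsey-type theorems with forbidden subgraphs, *Combinatorica* 21 (2001), 155–170.
2. M. Bucić, J. Fox and H. T. Pham, Equivalence between Erdős–Hajnal and polynomial Rödl and Nikiforov conjectures, arXiv:2403.08303.
3. M. Chudnovsky, The Erdős–Hajnal conjecture—a survey, *J. Graph Theory* 75 (2014), 178–190.
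4. M. Chudnovsky and S. Safra, The Erdős–Hajnal conjecture for bull-free graphs, *J. Combin. Theory Ser. B* 98 (2008), 1301–1310.
5. M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Erdős–Hajnal for graphs with no 5-hole, *Proc. Lond. Math. Soc.* 126 (2023), 997–1014.
6. P. Erdős and A. Hajnal, Ramsey-type theorems, *Discrete Appl. Math.* 25 (1989), 37–52.
7. S. Huang, Y. Ju and Y. Zhou, Erdős–Hajnal conjecture beyond five-vertex graphs, arXiv:2606.06258.
8. S. Huang, Yidong Zhou and Yuwen Zhou, The Erdős–Hajnal property for paths, arXiv:2611.01963.
9. T. H. Nguyen, Erdős–Hajnal for excluding paths, arXiv:2610.24887.
10. T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. IV. New graphs with the Erdős–Hajnal property, arXiv:2307.06455.
11. T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. VII. The five-vertex path, *Proc. Lond. Math. Soc.* 132 (2026), e70133.
12. V. Rödl, On universality of graphs with uniformly distributed edges, *Discrete Math.* 59 (1986), 125–134.
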